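# Sharp monotonicity in the law of thin numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D_n$ be the relative entropy, with respect to the Poisson law, of the $1/n$-thinning of a sum of $n$ i.i.d. counts. Yu proved that $D_n$ is nonincreasing. We prove that $n^2D_n$ is nonincreasing for ultra-log-concave summands, and that the exponent 2 is optimal. For arbitrary summands we bound $D_{n-1}-D_n$ from below. We also find $\lim n^2D_n$ under a third moment assumption, and extend Yu's theorem on Shannon entropy to all laws with a log-concave generating function. Finally, we settle Yu's complete monotonicity conjecture: it holds for the negative binomial and fails for the binomial.

## 1. Introduction

Let $X$ have law $f$ on $\{0,1,\dots\}$, with mean $\lambda\in(0,\infty)$, variance $\sigma^2$ and generating function $G(z)=Ez^X$. The thinning $T_\alpha X$ is $\mathrm{Bin}(X,\alpha)$ given $X$, and $T_\alpha f$ is its law. Write $\pi_\lambda$ for the Poisson law. For a law $g$ of mean $\mu$, put
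$$D(g)=\sum_x g(x)\log\frac{g(x)}{\pi_\mu(x)},\qquad \tau(g)=\sum_x\frac{(g(x)-\pi_\mu(x))^2}{g(x)+\pi_\mu(x)}.$$
By Cauchy–Schwarz, $\tau(g)\ge\frac12\|g-\pi_\mu\|_1^2$. With $H$ denoting Shannon entropy, set
$$g_n=T_{1/n}(f^{*n}),\qquad D_n=D(g_n),\qquad H_n=H(g_n).$$
The law of thin numbers states that $g_n\to\pi_\lambda$.

A law $f$ is *ultra-log-concave* (ULC) if $x!f(x)$ is log-concave and supported on an interval. Thinning and convolution preserve this class [9, 10].

### Previous results

Yu [1] proved that $D_n$ is nonincreasing and $H_n\to H(\pi_\lambda)$ for every $f$, and that $H_n$ is nondecreasing for ULC $f$. He obtained $D_n=O(n^{-2})$ for ULC or finitely supported $f$. The strongest related results I know are the following.

* Johnson and Yu [2] treated non-identical summands. For independent $X_i$, weights $a_i>0$ with sum 1, and $\alpha_l=1-a_l$, they showed
$$(n-1)\,D\Big(\sum_{i=1}^n T_{a_i}X_i\Big)\le\sum_{l=1}^n\alpha_l\,D\Big(\sum_{i\ne l}T_{a_i/\alpha_l}X_i\Big).\tag{1}$$
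They also proved an entropy analogue for ULC summands.
* Harremoës, Johnson and Kontoyiannis [3] proved $\limsup n^2D_n\le(\sigma^2/\lambda-1)^2$ for ultra bounded laws, a class with all moments finite. For ULC laws they proved $K(T_\alpha f)\le\alpha^2K(f)$, where $K\ge D$ is the scaled Fisher information. This gives $D_n\le K(f)/n^2$.
* The same authors [4] proved $n^2D_n\ge\frac14(\sigma^2/\lambda-1)^2$ when $\sigma^2\le\lambda$, and studied the tightness of this bound. It is asymptotically attained in the binomial case [5].
* Kavvadias [6] gave further finite-$n$ bounds and recovered the limsup bound of [3] without ultra boundedness. He also gave an additive improvement of Yu's inequality $D(T_\alpha f)\le\alpha D(f)$ when the density of $f$ relative to a Poisson law is itself ultra-log-concave.

### New results

**Theorem 1.** Let $n\ge2$.

(a) For every $f$,
$$D_{n-1}\ \ge\ D_n+\frac{\tau(g_n)}{8n}\ \ge\ D_n+\frac{\|g_n-\pi_\lambda\|_1^2}{16n}.$$

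(b) If $f$ is ULC, then
$$n^2D_n\le(n-1)^2D_{n-1}.$$

The law $g_n$ is Poisson only if $f$ is. So for non-Poisson $f$, part (a) makes the decrease strict once $D_n$ is finite. Part (b) is the i.i.d., equal-weight case of the next theorem.

**Theorem 2.** In the setting of (1), suppose the $X_i$ are ULC with means $\lambda_i>0$. Put $\beta_l=1-a_l\lambda_l/\sum_i a_i\lambda_i$. Then (1) holds with the coefficient $\alpha_l$ replaced by $\alpha_l^2\max(\alpha_l,\beta_l)$. For equal means the new coefficient is $\alpha_l^3$.

**Theorem 3.** (a) If $EX^3<\infty$, then $n^2D_n\to\frac14(\sigma^2/\lambda-1)^2$.

(b) If $D_n=O(n^{-\gamma})$ for some $\gamma>0$, then $EX^p<\infty$ for all $0<p<1+\gamma$.

For ULC laws, therefore, $n^2D_n$ decreases from $D(f)$ to $\frac14(\sigma^2/\lambda-1)^2$, and the exponent 2 cannot be raised. Theorem 3(b) shows that no moment of order below 3 suffices in Theorem 3(a). It also shows that no positive power of $n$ can be inserted in Yu's theorem for general $f$.

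**Theorem 4.** (a) Suppose $s^{-1}\log G(1-s)$ is nonincreasing on $(0,1)$, as it is when $G$ is log-concave on $(0,1)$. Then for $n\ge2$,
$$H_n-H_{n-1}\ge D_{n-1}-D_n\ge\frac{\tau(g_n)}{8n}.$$

(b) $G$ is log-concave on $(0,1)$ if and only if the sequence $(H_n)$ is nondecreasing for every tilted law $f(x)z^x/G(z)$, $0<z<1$.

(c) For integers $0\le m<M$, the sequence $(H_n)$ is nondecreasing for every law on $\{m,\dots,M\}$ if and only if $\sqrt M-\sqrt m\le1$.

Every ULC law has a log-concave $G$. So does every law on $\{1,2,3,4\}$, unimodal or not.

The last theorem settles Conjecture 1 of [1] (see also [12]), which asserted complete monotonicity in both of the following cases.

**Theorem 5.** Let $\lambda>0$.

(a) Let $\mathrm{NB}_{n,\lambda}$ be the negative binomial law with shape $n$ and mean $\lambda$. Then $n\mapsto D(\mathrm{NB}_{n,\lambda})$ is completely monotonic on $(0,\infty)$.

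(b) No tail of the sequence $D(\mathrm{Bin}(n,\lambda/n))$ is completely monotonic.

The obstacle to Theorem 1(b) is that convolution can increase $D$, even within the ULC class: $D(\delta_1^{*n})\sim\frac12\log n$. So one cannot gain the factor $(1-1/n)^2$ from thinning and treat convolution separately. We bound the loss in the convolution step by a functional $R$, and show that a third-order gain in the thinning step pays for it.

## 2. The thinning flow

Write $\psi(u)=u\log u-u+1$ and $\Psi(v,w)=w\psi(v/w)$, with $\Psi(0,0)=0$. For $V\ge0$ let $\operatorname{Ent}V=E[V\log(V/EV)]$.

**Lemma 6.** Let $g$ have mean $\lambda\in(0,\infty)$. If laws $g^{(k)}\le Cg$ converge pointwise to $g$, then $D(g^{(k)})\to D(g)$ in $[0,\infty]$ and $\tau(g^{(k)})\to\tau(g)$.

*Proof.* The means $\lambda_k$ tend to $\lambda$, and
$$D(g^{(k)})=\sum\pi_\lambda\,\psi(g^{(k)}/\pi_\lambda)-\Psi(\lambda_k,\lambda).$$
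If $D(g)<\infty$, use dominated convergence with the majorant $\pi_\lambda(1+\psi(Cg/\pi_\lambda))$. Otherwise use Fatou's lemma. The summands of $\tau(g^{(k)})$ are dominated by the summable sequence $Cg+\sup_k\pi_{\lambda_k}$. ∎

Conditioning on $\{0,\dots,k\}$ preserves ULC, and domination up to a constant passes through thinning and convolution. It therefore suffices to prove Theorems 1 and 2 for finitely supported laws.

Let $g$ have mean $\lambda>0$, largest support point $k$, and generating function $G_g$. For $0\le t<1$, let $X_t$ have law $p_t=T_tg$. For $0\le x\le k$ we have the first formula below, and we define $\rho_t=\rho^g_t$ by the second:
$$p_t(x)=\frac{t^x}{x!}G_g^{(x)}(1-t),\qquad \rho_t(x)=\frac{G_g^{(x+1)}(1-t)}{G_g^{(x)}(1-t)}.$$
Set $\rho_t(x)=0$ for $x>k$. Then $\rho_t(x)>0$ exactly when $x<k$.

This $\rho$ is the intensity of the Poisson–Föllmer process [7, 8]. The identities (2)–(5) are known (see [1, 6, 7]), and we derive them for completeness.

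Write $\varphi^+(x)=\varphi(x+1)$ and $\Delta=\rho-\rho^+$. Inside expectations, functions are evaluated at $X_t$. Since $(x+1)p_t(x+1)=t\rho_t(x)p_t(x)$,
$$E[X_t\,\varphi(X_t-1)]=tE[\rho\varphi],\qquad E\rho=\lambda.\tag{2}$$
For $t>0$ the first identity characterizes $\rho_t$ on $\{0,\dots,k\}$. Direct differentiation gives
$$\partial_t\rho=\rho\Delta,\qquad \frac d{dt}E\varphi_t=E\big[\partial_t\varphi+\rho(\varphi^+-\varphi)\big].\tag{3}$$
Let $I(t)=I_g(t)=\operatorname{Ent}\rho_t(X_t)$. Then $I(0)=0$, and (3) gives
$$I'(t)=E[\rho\,\Psi(\rho^+,\rho)]\ge0.\tag{4}$$

**Lemma 7.** We have
$$D(g)=\int_0^1I(t)\,dt,\tag{5}$$
$$\tau(g)\le8\int_0^1\operatorname{Var}\sqrt{\rho_t(X_t)}\;dt.\tag{6}$$

*Proof.* The density $h=p_t/\pi_{\lambda t}=e^{\lambda t}\lambda^{-x}G_g^{(x)}(1-t)$ satisfies $\partial_th=\lambda(h-h^+)$ and $h^+=hw$, where $w=\rho/\lambda$. Hence, for $F$ continuous on $[0,\infty)$ and smooth on $(0,\infty)$,
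$$\frac d{dt}\sum_x\pi_{\lambda t}F(h)=\lambda\sum_{x\le k}\pi_{\lambda t}\big[F(hw)-F(h)-F'(h)h(w-1)\big].$$
For $F=\psi$ the bracket is $h\psi(w)$, which gives (5).

For $F(h)=(h-1)^2/(h+1)$ the bracket is
$$\frac{4h^2(w-1)^2}{(1+h)^2(1+hw)}\le4h(\sqrt w-1)^2,$$
because $(1+h)(1+hw)\ge h(1+\sqrt w)^2$. The derivative is therefore at most
$$4E(\sqrt\rho-\sqrt\lambda)^2=8\sqrt\lambda\,(\sqrt\lambda-E\sqrt\rho)\le8\big(\lambda-(E\sqrt\rho)^2\big).$$
Integrating gives (6). ∎

### Proof of Theorem 1(a)

Fix $t\in(0,1)$. Let $U_1,\dots,U_n$ be i.i.d. with law $T_{t/n}f$. Then $S_m=U_1+\dots+U_m$ has law $T_{mt/n}g_m$. By symmetry, independence and (2),
$$E[S_n\varphi(S_n-1)]=\frac nmE[S_m\varphi(S_n-1)]=tE\big[\rho^{g_m}_{mt/n}(S_m)\varphi(S_n)\big].$$
Therefore
$$\rho_t^{g_n}(S_n)=E\big[\rho^{g_m}_{mt/n}(S_m)\,\big|\,S_n\big],\qquad 1\le m\le n.\tag{7}$$

Take $m=n-1$ and write (7) as $V=E[W\mid S_n]$. By (4) and the elementary bound $\Psi(w,v)\ge(\sqrt w-\sqrt v)^2$,
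$$I_{g_{n-1}}(t)-I_{g_n}(t)\ge\operatorname{Ent}W-\operatorname{Ent}V=E\Psi(W,V)\ge E(\sqrt W-\sqrt V)^2.$$
The variable $V$ is symmetric in the $U_i$, and $W$ does not depend on $U_n$. The Efron–Stein inequality gives
$$\operatorname{Var}\sqrt V\le nE\operatorname{Var}(\sqrt V\mid U_1,\dots,U_{n-1})\le nE(\sqrt V-\sqrt W)^2.$$
Integrate over $t$ and apply Lemma 7. ∎

## 3. Proof of Theorem 2 and Theorem 1(b)

Let $V\ge0$ take finitely many values and have mean $\mu>0$. Taylor's formula and the identity $1/v=\int_v^\infty a^{-2}da$ give
$$\operatorname{Ent}V=\int_0^\infty\Big(E\big[(a-V)_+^2\big]-(a-\mu)_+^2\Big)\frac{da}{2a^2}.\tag{8}$$
Define
$$R(V)=\int_0^\infty\Big(\big[E(a-V)_+\big]^2-(a-\mu)_+^2\Big)\frac{da}{2a^2}.$$
By Jensen's inequality, $0\le R(V)\le\operatorname{Ent}V$. Both functionals are homogeneous of degree one.

In the next three lemmas $g$ is ULC with finite support. Then $p_t$ is ULC, which says exactly that $\Delta\ge0$. Put
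$$Q(t)=E\Delta^3,\qquad R(t)=R(\rho_t(X_t)).$$

**Lemma 8 (gain from thinning).** $Q$ is nondecreasing, and $I''\ge Q$.

*Proof.* By (3), $\partial_t\Delta=\rho(\Delta-\Delta^+)+\Delta\Delta^+$. Hence
$$Q'=E\big[3\Delta^3\Delta^++\rho(\Delta-\Delta^+)^2(2\Delta+\Delta^+)\big]\ge0.$$

By (4), $I'=E\varphi$, where $\varphi=\rho^2\psi(u)$ with $u=\rho^+/\rho$ for $x<k$, and $\varphi(k)=0$. For $x\le k-2$ put $v=u^+$. Then $\partial_tu=\rho u(2u-1-uv)$, and
$$\begin{aligned}\partial_t\varphi+\rho(\varphi^+-\varphi)&=\rho^3\big[(1-2u)\psi(u)+u(2u-1-uv)\log u+u^2\psi(v)\big]\\&=\rho^3\big[(1-u)^3+u^2\Psi(v,u)\big]\ \ge\ \Delta^3.\end{aligned}$$
At $x=k-1$ the left side equals $\rho^3=\Delta^3$. At $x=k$ it equals $0=\Delta^3$. Now apply (3). ∎

**Lemma 9 (loss from convolution).** $R(t)\le\int_0^tsQ(s)\,ds$.

*Proof.* Let $m(a)=m_t(a)=E(a-\rho)_+$. This is locally Lipschitz in $t$, and $m_0(a)=(a-\lambda)_+$. For almost every $(t,a)$, (3) gives
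$$\partial_tm(a)=E\big[\rho\,(a-\rho^+)\mathbf 1\{\rho^+<a<\rho\}\big]\ge0.$$
By Tonelli's theorem, $R(t)$ is the integral over $[0,t]$ of
$$R'=E\Big[\rho\int_{\rho^+}^{\rho}\frac{m(a)}a\Big(1-\frac{\rho^+}a\Big)da\Big].$$
Both $m(a)/a=E(1-\rho/a)_+$ and $1-\rho^+/a$ are nondecreasing in $a$. Thus
$$R'\le E\Big[\Delta^2\,\frac{m(\rho)}{\rho};\ X_t<k\Big].\tag{9}$$

Fix $t>0$. For $x,y\in\{0,\dots,k-1\}$ define the kernel
$$L(x,y)=\mathbf 1\{y\ge x\}\,\frac{P(X_t>y)}{t\rho(x)}.$$
Since $\rho$ is nonincreasing, $m(\rho(x))=\sum_{y\ge x}\Delta(y)P(X_t>y)$. In other words, $m(\rho)/\rho=tL\Delta$. We claim that
$$\sum_yL(x,y)\le1,\qquad\sum_xp_t(x)L(x,y)\le p_t(y).\tag{10}$$

The first inequality follows from (2):
$$\sum_{y\ge x}P(X_t>y)\le E[X_t;\,X_t>x]=tE[\rho;\,X_t\ge x]\le t\rho(x).$$

For the second, let $B=\mathbf 1\{X_t>y\}$. Monotonicity of $\rho$ gives
$$\sum_xp_t(x)L(x,y)\le\frac{\operatorname{Var}B}{t\rho(y)}.$$
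Both $B$ and $X_t-B$ are nondecreasing functions of $X_t$, while $\rho$ is nonincreasing. Chebyshev's association inequality and (2) give
$$\operatorname{Var}B\le\operatorname{Cov}(X_t,B)=t\rho(y)p_t(y)+t\operatorname{Cov}(\rho,B)\le t\rho(y)p_t(y).$$
This proves (10).

By (10) and Jensen's inequality,
$$\sum_{x<k} p_t\,(L\Delta)^3\le\sum_{x<k} p_t\,L(\Delta^3)\le Q.$$
Hölder's inequality in (9) now gives $R'\le tQ^{2/3}Q^{1/3}=tQ$. ∎

**Lemma 10.** For $\alpha,t\in(0,1)$ and $\beta\in[0,1]$,
$$\beta I(\alpha t)+(1-\beta)R(\alpha t)\le\alpha\max(\alpha,\beta)\,I(t).$$

*Proof.* Let $M=\int_0^{\alpha t}sQ(s)\,ds$. Lemmas 8 and 9 give $R(\alpha t)\le M\le\frac12\alpha^2t^2Q(\alpha t)$. Since $I(0)=0$, Taylor's formula and Lemma 8 yield
$$\begin{aligned}\alpha I(t)-I(\alpha t)&=(1-\alpha)\int_0^{\alpha t}sI''(s)\,ds+\alpha\int_{\alpha t}^t(t-s)I''(s)\,ds\\&\ge(1-\alpha)M+\tfrac12\alpha(1-\alpha)^2t^2Q(\alpha t)\\&\ge(1-\alpha)M+\frac{(1-\alpha)^2}{\alpha}M\ \ge\ \frac{1-\alpha}\alpha R(\alpha t).\end{aligned}$$
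This proves the cases $\beta=\alpha$ and $\beta=1$. Both sides of the claim are affine in $\beta$ on $[\alpha,1]$, so it holds there. For $\beta<\alpha$ it follows from the case $\beta=\alpha$ and $R\le I$. ∎

**Proof of Theorem 2.** Let $g$ be the law of $\sum_iT_{a_i}X_i$, with mean $\lambda$. Let $g^l$ be the law of $\sum_{i\ne l}T_{a_i/\alpha_l}X_i$, which is ULC. Write $I_l,R_l$ for the functions attached to $g^l$.

Fix $t\in(0,1)$. Take independent $U_i\sim T_{ta_i}X_i$ with sum $S$. Then $S\sim T_tg$ and $S-U_l\sim T_{\alpha_lt}g^l$. Put
$$W_l=\frac{\alpha_l}{\beta_l}\,\rho^{g^l}_{\alpha_lt}(S-U_l),\qquad w_l=\frac{\beta_l}{n-1},\qquad W=\sum_lw_lW_l.$$
Then $EW_l=\lambda$ and $\sum_l w_l=1$. By (2),
$$E[(S-U_l)\varphi(S-1)]=t\beta_lE[W_l\varphi(S)].$$
Summing over $l$ shows that $\rho^g_t(S)=E[W\mid S]$. Hence $I_g(t)\le\operatorname{Ent}W$.

We use the variance drop lemma of Artstein, Ball, Barthe and Naor [11]: if $F_1,\dots,F_n$ are square-integrable functions of $n$ independent variables, and $F_l$ does not depend on the $l$-th variable, then $\operatorname{Var}\sum_l F_l\le(n-1)\sum_l\operatorname{Var}F_l$.

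Fix $a>0$ and let $Z_l=(a-W_l)_+$. By convexity $(a-W)_+\le\sum_l w_lZ_l$. Therefore
$$\begin{aligned}E\big[(a-W)_+^2\big]&\le(n-1)\sum_lw_l^2\operatorname{Var}Z_l+\sum_lw_l(EZ_l)^2\\&=\sum_lw_l\big[\beta_lEZ_l^2+(1-\beta_l)(EZ_l)^2\big].\end{aligned}$$
Insert this in (8), then use homogeneity and Lemma 10:
$$\begin{aligned}I_g(t)&\le\sum_lw_l\big[\beta_l\operatorname{Ent}W_l+(1-\beta_l)R(W_l)\big]\\&=\frac1{n-1}\sum_l\alpha_l\big[\beta_lI_l(\alpha_lt)+(1-\beta_l)R_l(\alpha_lt)\big]\\&\le\frac1{n-1}\sum_l\alpha_l^2\max(\alpha_l,\beta_l)\,I_l(t).\end{aligned}$$
Integrating over $t$ proves Theorem 2, by (5).

For i.i.d. summands and $a_i=1/n$, the result reads $(n-1)D_n\le n(1-1/n)^3D_{n-1}$. This is Theorem 1(b). ∎

## 4. Proof of Theorem 3

Put $\kappa=\sigma^2-\lambda=G''(1)-\lambda^2$.

**Lower bound in (a).** Uniformly for complex $|z|\le1$, the generating function of $g_n$ satisfies
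$$G\Big(1+\frac{z-1}n\Big)^n=e^{\lambda(z-1)}\Big(1+\frac{\kappa(z-1)^2}{2n}+o(1/n)\Big).$$
Taking coefficients gives, for each $x$,
$$n\Big(\frac{g_n(x)}{\pi_\lambda(x)}-1\Big)\to\frac\kappa2c(x),\qquad c(x)=\frac{x(x-1)}{\lambda^2}-\frac{2x}\lambda+1.$$
Since $\sum\pi_\lambda c^2=2/\lambda^2$, Fatou's lemma applied to $D_n=\sum\pi_\lambda\psi(g_n/\pi_\lambda)$ gives $\liminf n^2D_n\ge\kappa^2/(4\lambda^2)$.

**Upper bound in (a).** Each $D_n$ is finite, since $\sigma^2<\infty$. By Lemma 6, choose $k_n\ge n$ such that conditioning $f$ on $\{0,\dots,k_n\}$ changes $D_n$ by at most $n^{-3}$. We work with these conditioned laws without changing notation. For large $n$ they are bounded by twice the original law, and their parameters $\lambda,\kappa$ converge to the original ones. All error terms below are uniform in $t\in(0,1)$.

Let $s=t/n$, $Y=T_sX$ and $V=\rho^f_s(Y)$. The third moment bound gives $G^{(j)}(1-s)=G^{(j)}(1)+O(1/n)$ for $j\le2$. Split $\operatorname{Var}V=E(V-\lambda)^2$ into three parts.

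* On $\{Y=0\}$ we have $V-\lambda=O(1/n)$.
* The event $\{Y=1\}$ has probability $t\lambda/n+O(n^{-2})$, and on it $V-\lambda=\kappa/\lambda+O(1/n)$.
* In general $V=E[X-Y\mid Y]/(1-s)\le2E[X\mid Y]$. So $\{Y\ge2\}$ contributes at most $E[(\lambda^2+4X^2)\min(1,X^2/n^2)]$. This is $o(1/n)$ by dominated convergence, since $n\min(1,X^2/n^2)\le X$.

Hence $\operatorname{Var}V=(t\kappa^2/\lambda+o(1))/n$.

Let $Z$ be the average of $n$ independent copies of $V/\lambda-1$, and fix $\varepsilon\in(0,1)$. By (7) with $m=1$, symmetry and Jensen's inequality,
$$I_{g_n}(t)\le\lambda E\psi(1+Z)\le\frac{\operatorname{Var}V}{2(1-\varepsilon)\lambda n}+\lambda P(Z<-\varepsilon).$$
Here we used $\psi''\le1/(1-\varepsilon)$ on $[1-\varepsilon,\infty)$ and $\psi\le1$ on $[0,1]$. Since $e^u\le1+u+u^2$ for $u\le1$,
$$P(Z<-\varepsilon)\le e^{-\varepsilon n}\big(1+\lambda^{-2}\operatorname{Var}V\big)^n=O(e^{-\varepsilon n}).$$
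Integrating over $t$ gives $\limsup n^2D_n\le\kappa^2/(4\lambda^2(1-\varepsilon))$. Let $\varepsilon\to0$.

**Part (b).** Let $\ell=\lceil\log n\rceil$ and $A=\{\ell,\ell+1,\dots\}$. The variational formula for relative entropy, tested on $\mathbf 1_A$, gives
$$g_n(A)\le D_n+(e-1)\pi_\lambda(A)\le D_n+2\lambda^\ell/\ell!=O(n^{-\gamma}).$$
For large $n$, a $\mathrm{Bin}(2n\ell,1/n)$ variable is at least $\ell$ with probability at least $1/2$. Hence
$$g_n(A)\ge\tfrac12\big(1-P(X<2n\ell)^n\big).$$
It follows that $P(X\ge2n\lceil\log n\rceil)=O(n^{-1-\gamma})$, which implies the stated moments. ∎

## 5. Proof of Theorem 4

We use the classical representation
$$\log x!=\int_0^1\big[(1-s)^x-1+xs\big]\,\nu(ds),\qquad\nu(ds)=\frac{ds}{s\,|\log(1-s)|}.\tag{11}$$
Such representations were applied to entropy in [12, 13]. In related work, Chen and Wang [14] derive the maximum entropy property of the Poisson law from a comparison of Laplace transforms.

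If $Y\sim g$ has mean $\lambda$ and finite variance, then $H(g)=\lambda-\lambda\log\lambda+E\log Y!-D(g)$. So for $\sigma^2<\infty$,
$$H_n-H(\pi_\lambda)=\int_0^1\big[G(1-s/n)^n-e^{-\lambda s}\big]\,\nu(ds)-D_n.\tag{12}$$

**(a)** The hypothesis gives $G(1-s)\le e^{-\lambda s}$. Comparing second-order terms as $s\downarrow0$ gives $G''(1)\le\lambda^2$, so (12) applies. The hypothesis also makes $G(1-s/n)^n$ nondecreasing in $n$. Now use Theorem 1(a).

**A necessary condition.** Suppose $EX^3<\infty$ and $\sigma^2>\lambda$. Then $G(1-u)\ge e^{-\lambda u}$ for small $u\ge0$, so the integrand in (12) is nonnegative for large $n$. Fatou's lemma and Theorem 3 give
$$\liminf n\big(H_n-H(\pi_\lambda)\big)\ge\frac{\sigma^2-\lambda}2\int_0^1s^2e^{-\lambda s}\,\nu(ds)>0.$$
Since $H_n\to H(\pi_\lambda)$ by [1, Theorem 1], the sequence $(H_n)$ cannot be nondecreasing.

**(b)** The quantity $z^2(\log G)''(z)$ equals the variance minus the mean of the law tilted by $z$, and that law has all moments. If $G$ is not log-concave, some tilt therefore violates the necessary condition. If $G$ is log-concave, so is each tilted generating function $w\mapsto G(zw)/G(z)$, and (a) applies.

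Tilts of ULC laws are ULC, and ULC laws have variance at most their mean [9]. So ULC laws have log-concave $G$, as claimed in the introduction.

**(c)** A law on $\{m,\dots,M\}$ with mean $\mu$ has variance at most $(M-\mu)(\mu-m)$, with equality for laws on $\{m,M\}$. Moreover
$$\sup_{m<\mu<M}\frac{(M-\mu)(\mu-m)}\mu=(\sqrt M-\sqrt m)^2.$$
If this supremum is at most 1, every tilt has variance at most its mean, so $G$ is log-concave. Otherwise some two-point law violates the necessary condition. ∎

## 6. Proof of Theorem 5

### (a) The negative binomial

For $X\sim\mathrm{NB}_{n,\lambda}$, direct computation gives
$$D(\mathrm{NB}_{n,\lambda})=E\sum_{j=0}^{X-1}\log(n+j)-\int_0^\lambda\log(n+\mu)\,d\mu.$$
With $w=1-e^{-s}$ we have
$$E\sum_{j=0}^{X-1}e^{-js}=\frac{1-(1+\lambda w/n)^{-n}}w=\int_0^\lambda(1+\mu w/n)^{-n-1}\,d\mu.$$
Put $\theta=\mu/n$. Frullani's formula $\log a=\int_0^\infty(e^{-s}-e^{-as})\,ds/s$ and Fubini's theorem give
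$$D(\mathrm{NB}_{n,\lambda})=\int_0^\lambda\!\int_0^\infty\big[e^{-n(1+\theta)s}-e^{-ns}(1+\theta w)^{-n-1}\big]\frac{ds}s\,d\mu.$$

Restrict the inner integral to $s\ge\varepsilon$. Substitute $z=(1+\theta)s$ in the first term and $z=s+\log(1+\theta w)$ in the second. Both new lower limits are $(1+\theta)\varepsilon+O(\varepsilon^2)$, so the discrepancy between them contributes $O(\varepsilon)$. Letting $\varepsilon\to0$, the inner integral becomes
$$\int_0^\infty e^{-nz}\Big[\frac1{\log(1+b)}-\frac q{\log(1+qb)}\Big]dz,\qquad b=e^z-1,\quad q=\frac n{n+\mu}.$$
Since $x/\log(1+x)=\int_0^1(1+x)^v\,dv$, we obtain
$$D(\mathrm{NB}_{n,\lambda})=\int_0^\lambda\!\int_0^\infty\!\int_0^1\frac{e^{vz}}{e^z-1}\,e^{-nz}\Big[1-\Big(1-\frac{\mu(1-e^{-z})}{n+\mu}\Big)^v\Big]dv\,dz\,d\mu.$$
For $0\le v\le1$, the bracket is a power series in $1/(n+\mu)$ with nonnegative coefficients. So the integrand, as a function of $n$, is the Laplace transform of a positive measure. By Tonelli's theorem, so is the integral. ∎

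### (b) The binomial

We use Carlson's theorem in the following form: a function that is analytic on $\operatorname{Re}z\ge N$, is $O(e^{c|z|})$ there for some $c<\pi$, and vanishes at all integers $n\ge N$, is identically zero.

Let $d_n=D(\mathrm{Bin}(n,\lambda/n))$, and suppose $(d_n)_{n\ge N-1}$ is completely monotonic. Passing to a tail, we may assume $N>\lambda+2$. By Hausdorff's moment theorem, $d_n=\int_{[0,1]}x^{n-N+1}\omega(dx)$ for a finite positive measure $\omega$. Thus
$$M(z)=\int_{(0,1]}x^{z-N+1}\omega(dx)$$
is bounded and analytic on $\operatorname{Re}z\ge N$, and $M(n)=d_n$ for integers $n\ge N$.

*A second interpolation.* For $\operatorname{Re}z\ge N$, put $p=\lambda/z$ and $q=1-p$. Using principal branches, define
$$A(z)=\int_0^1\big[(1-qs)^z-1+zqs\big]\,\nu(ds),$$
$$B(z)=\log\Gamma(z+1)-\lambda\log z+(z-\lambda)\log q+\lambda.$$
If $X\sim\mathrm{Bin}(n,\lambda/n)$, then (11) gives $A(n)=E\log(n-X)!$. Hence $d_n=B(n)-A(n)$.

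The point $1-qs$ lies on the segment from $1$ to $p$, so it lies in the closed unit disc and in the open right half-plane. By Taylor's formula, the bracket in $A$ is $O(|z|^2s^2e^{\pi|\operatorname{Im}z|/2})$. Therefore $A$ is analytic and $A(z)=O(e^{2|z|})$. Also $B(z)=O(|z|^2)$. Carlson's theorem gives $B-A=M$, and so
$$A(z)=O(|z|^2).\tag{13}$$

*Contradiction.* Take $z=N+i\eta$ with $\eta\to+\infty$. For $s\le1/2$ we have $|\arg(1-qs)|\le\lambda/|z|$, so the same Taylor estimate shows that this range contributes $O(\eta^2)$ to $A$. On $s\ge1/2$, the terms $-1+zqs$ contribute $O(\eta)$. With $y=1-s$ and $b=(z-\lambda)/\lambda$, we get
$$A(z)=p^zJ+O(\eta^2),\qquad J=\int_0^{1/2}\frac{(1+by)^z}{(1-y)\,|\log y|}\,dy.$$

We have
$$|(1+by)^z|=|1+by|^Ne^{-\eta\arg(1+by)},\qquad\arg(1+by)\ge\arctan(\eta y/N).$$
So the range $y\ge N/\eta$ contributes $O(\eta^Ne^{-\pi\eta/4})$ to $J$.

On the range $y\le N/\eta$, substitute $y=\lambda x/\eta^2$. There $|(1+by)^z|\le Ce^{-\pi\lambda x/(4N)}$, and $(\log\eta)/|\log y|$ is bounded. For fixed $x>0$,
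$$(1+by)^z\to e^{-x},\qquad\frac{\log\eta}{|\log y|}\to\frac12.$$
Dominated convergence gives $J\sim\lambda/(2\eta^2\log\eta)$.

Finally,
$$|p^z|=(\lambda/|z|)^Ne^{\eta\arg z}\ge c\,\eta^{-N}e^{\pi\eta/2}$$
for some $c>0$. Thus $|A(N+i\eta)|$ grows exponentially in $\eta$, contradicting (13). ∎
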